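\documentclass[11pt,reqno,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}

\newcommand{\hq}{\mathbin{\!\sslash\!}}
\newcommand{\Spc}{\mathcal S}
\newcommand{\C}{\mathcal C}
\newcommand{\J}{\mathcal J}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{nota}{Notation}

\begin{document}

\title{$A_\infty$-actions and Recognition of Spaces of Self-Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

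\begin{abstract}
We prove that every $A_\infty$-space with nilpotent components is the space of essential self-maps of a CW complex. More generally, every small or accessible $\infty$-category with nilpotent mapping spaces embeds into the $\infty$-category of spaces, fully faithfully up to constant maps. The embedding is given by the homotopy orbits of a two-sided bar construction. We also find a necessary condition for such an embedding, and a topological monoid which acts faithfully on no space.
\end{abstract}

\maketitle

\section{Introduction}

The self-maps of a CW complex $P$ form a topological monoid $\End(P)$, and every $A_\infty$-action on $P$ takes values in it. In this paper we ask which $A_\infty$-spaces arise in this way. The constant maps are always present. We show that, among $A_\infty$-spaces with nilpotent components, there is no other constraint: any such $X$ acts on a connected complex $P$ so that the action and the constant maps give an equivalence
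\[ X \sqcup P \xrightarrow{\ \simeq\ } \End(P). \]

Questions of this kind begin with Cayley's theorem, and for strict structures they are well understood \cite{PT80}. Every monoid is the monoid of endomorphisms of a graph, and Trnkov\'a \cite{Trn72} showed that it is also the monoid of non-constant continuous self-maps of a topological space. In homotopy theory, Kahn \cite{Kah76} asked which groups are groups of homotopy classes of self-equivalences. Matumoto \cite{Mat89} realized every group by unbased self-equivalences of an aspherical space. For simply connected spaces, finite groups were realized by Costoya and Viruel \cite{CV14}, and arbitrary groups are treated in \cite{BLY26}. The result closest to ours is due to Prze\'zdziecki \cite{Prz10}. He embedded the category of graphs, and with it every accessible category, into the homotopy category of spaces, fully up to null-homotopic maps.

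These results prescribe the set of components of a mapping space. An $A_\infty$-space also has higher homotopy groups, Postnikov invariants and higher associativity homotopies. For connected rational loop spaces, the problem of realizing all of this by self-equivalences is Schlessinger's \cite[p.~519]{FHT01}; see \cite{LS16}. Our starting point is the recognition theorem of Hoefel, Livernet and Stasheff \cite{HLS16}, extended to iterated loop spaces by Vieira \cite{Vie20}. It identifies an $A_\infty$-action of a grouplike $X$ with the action of a loop space on a relative loop space, by means of the homotopy orbit space. That theorem describes the actions of a given $X$. Here we look for one action which determines $X$, and we do not assume that the elements of $X$ are invertible.

Our main result, Theorem \ref{thm:main}, treats $A_\infty$-spaces with many objects. Let $\C$ be a small or accessible $\infty$-category whose mapping spaces have nilpotent components. We construct a functor $P$ from $\C$ to acyclic spaces such that
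\[ \Map_\C(c,d) \sqcup P(d) \xrightarrow{\ \simeq\ } \Map(P(c),P(d)) \]
for all $c$ and $d$. It follows that every $A_\infty$-action in which both spaces have nilpotent components is composition of essential maps. It also follows that spectra, or the modules over any ring spectrum, form a full subcategory of spaces up to constant maps.

In contrast with the strict theory, some hypothesis is needed. If $\C$ has an initial object, the conclusion forces its mapping spaces to be local with respect to integral homology (Theorem \ref{thm:necessary}). Our construction works whenever they are complete in the sense of Bousfield and Kan. For $A_\infty$-spaces with a zero and with finite homotopy groups the two conditions agree, and nilpotence is necessary and sufficient.

The main theorem is proved in section \ref{sec:recog}. Its consequences for $A_\infty$-actions and for stable categories are drawn in section \ref{sec:actions}. Section \ref{sec:obstruction} is devoted to the obstruction.

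\subsection{Conventions and Notation}
Spaces are unbased CW complexes, regarded as objects of the $\infty$-category $\Spc$ \cite{Lur09}. Limits, colimits and fibres of spaces are the homotopy invariant ones. An $A_\infty$-space $X$ may be replaced by a topological monoid \cite{BV73}, so it is an $\infty$-category with one object, and an $A_\infty$-action of $X$ is a functor from it to $\Spc$. For a discrete group $G$, a $G$-space $Z$ is a functor $BG\to\Spc$. Its homotopy fixed points are $Z^{hG}$ and its homotopy orbits are $Z\hq G$. The latter construction identifies $G$-spaces with spaces over $BG$. Conjugation by $g$ is denoted by $c_g$.

A space or a group is \emph{acyclic} if it has the integral homology of a point. A space $Y$ is \emph{local} if $\Map(-,Y)$ takes integral homology equivalences to equivalences \cite{Bou75}. It is \emph{complete} if $Y_0\to\ZZ_\infty Y_0$ is an equivalence for each component $Y_0$ \cite{BK72}. Spaces with nilpotent components are complete, finite products of complete spaces are complete, and complete spaces are local.

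\section{Recognition of Spaces of Self-Maps}\label{sec:recog}

In this section we prove the main theorem. We first convert diagrams of spaces into spaces with an action of a discrete group $\Gamma$, without changing the mapping spaces. We then replace $\Gamma$ by an extension $\Pi$ so rigid that every essential map between the homotopy orbit spaces lies over $B\Pi$.

\subsection{Homotopy fixed points}
Two standard facts will be used repeatedly.
\begin{enumerate}[(H1)]
\item If a $G$-map induces an equivalence on the homotopy fixed points of a normal subgroup of $G$, then it does so on those of $G$.
\item If $E$ is acyclic, the constant maps identify $Y$ with the space of those maps $E\to Y$ which are trivial on $\pi_1$. This follows from obstruction theory in the universal covers. If $Y$ is complete, then $Y\simeq\Map(E,Y)$.
\end{enumerate}

\begin{nota}
Fix a cardinal $\kappa>2^{\aleph_0}$ and a rational vector space $V$ of dimension $\kappa$. Let $H=\GL(V)$, and let $G=V\rtimes H$ be the group of affine transformations of $V$. A group is \emph{thin} if it contains no elementary abelian $2$-group of cardinality $\kappa$.
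\end{nota}

\begin{lem}\label{lem:affine}
The groups $H$ and $G$ are acyclic, and have no nontrivial homomorphism to a thin group.
\end{lem}
\begin{proof}
The automorphism group of an infinite dimensional vector space is acyclic \cite{HM83}. For $q>0$ the central element $2\in H$ acts on the rational vector space $H_q(V;\ZZ)$ as $2^q$. Hence $H_*(H;H_q(V;\ZZ))=0$, and $G$ is acyclic.

Index a basis of $V$ by an elementary abelian $2$-group, and let this group act by translation. A homomorphism from $H$ to a thin group kills some translation $t\neq1$. By \cite{Ros58}, every element of a proper normal subgroup of $H$ differs from a scalar by a map of rank less than $\kappa$. This fails for $t$, so the homomorphism is trivial. Finally, $H$ generates $G$ as a normal subgroup.
\end{proof}

\begin{lem}\label{lem:retract}
Let $A$ be a free abelian group of countably infinite rank. Let $Y$ be a functor from families $(D_j)_{j\in J}$ of pointed sets to spaces, which preserves filtered colimits. Suppose that $A$ acts on a family $D$, freely away from the base points. Then $Y(*)\to Y(D)$ induces an equivalence on the homotopy fixed points of $A$.
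\end{lem}
\begin{proof}
The map has an equivariant retraction. Let $\Phi$ be the fibre of the retraction over any point of $Y(*)^{hA}$. It is a pointed $A$-space, and we must show that $\Phi^{hA}$ is contractible.

Let $D^\circ$ be the disjoint union of the sets $D_j\setminus\{*\}$. For $U\subseteq D^\circ$, sending the complement of $U$ to the base points induces an endomorphism $\rho_U$ of $\pi_k\Phi$. We have
\[ \rho_U\rho_{U'}=\rho_{U\cap U'},\qquad a\rho_U=\rho_{aU}\,a \quad (a\in A), \]
and $\rho_\emptyset$ is trivial. Since $Y$ preserves filtered colimits, each element of $\pi_k\Phi$ is fixed by $\rho_E$ for some finite $E$.

Suppose that $x=\rho_Ex$ is fixed by a nontrivial element of $A$. Some power $a$ of this element satisfies $aE\cap E=\emptyset$, so $x=\rho_E\rho_{aE}x$ is trivial. In particular, only the base component of $\Phi$ is invariant, and $H^0(A;\pi_1\Phi)$ is trivial.

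Next let $z:A\to\pi_1\Phi$ be a cocycle, and let $A_0\subset A$ be nontrivial and finitely generated. There is a union $U$ of finitely many $A_0$-orbits such that $\rho_U$ fixes $z(A_0)$. Since $A/A_0$ is infinite, there is $t\in A$ with $tU\cap U=\emptyset$. For $a\in A_0$, apply $\rho_U$ to the identity $z(a)\cdot az(t)=z(t)\cdot tz(a)$. We obtain
\[ z(a)\cdot ag=g,\qquad\text{where } g=\rho_Uz(t). \]
By the previous paragraph, only one $g$ satisfies these equations. Hence $g$ is independent of $A_0$, and $z$ is a coboundary. The homotopy fixed points of the $1$-type of $\Phi$ are therefore contractible.

For $k\geqslant2$ the commuting idempotents $\rho_E$ give a decomposition $\pi_k\Phi=\bigoplus_EM_E$. Here $E$ runs over the nonempty finite subsets of $D^\circ$, and $M_E$ consists of the elements fixed by $\rho_E$ and killed by $\rho_{E'}$ for all $E'\subsetneq E$. The group $A$ permutes these subsets freely, so $\pi_k\Phi$ is induced from the trivial subgroup. The cohomology of any subgroup $\ZZ^n\subset A$ with such coefficients vanishes below degree $n$, by Poincar\'e duality. The Hochschild--Serre spectral sequence then gives $H^*(A;\pi_k\Phi)=0$. We conclude by induction along the Postnikov tower of $\Phi$.
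\end{proof}

We will also need the following result, in which $[n]*\Phi$ is the join of $\Phi$ with the set $[n]=\{0,\dots,n\}$.

\begin{thm}[Hopkins \cite{Hop84}, Goerss \cite{Goe93}; see also \cite{Eld13}]\label{thm:hopkins}
For a connected space $\Phi$, the map $\Phi\to\Tot([\bullet]*\Phi)$ is the completion $\Phi\to\ZZ_\infty\Phi$.
\end{thm}

Given a map $f:X\to Y$ and a set $E$, let $Y_E$ be the union along $X$ of copies of the mapping cylinder of $f$, one for each element of $E$. Thus $Y_\emptyset=X$. The group $G$ acts on $Y_V$ by permuting the cylinders, and it fixes $X$. The next proposition plays the role which Miller's theorem \cite{Mil84} plays for finite groups.

\begin{prop}\label{prop:fixed}
If $X$ is complete and $f$ is null-homotopic, then $X\to Y_V$ induces an equivalence on the homotopy fixed points of $G$.
\end{prop}
\begin{proof}
{\sl First step: the $1$-type.} We show that the homotopy fixed points of the $1$-type of $Y_V$ form the discrete set $\pi_0X$. Let $Z$ be an invariant component of $Y_V$, with universal cover $\tilde Z$. The lifts of the elements of $G$ to $\tilde Z$ form an extension $\tilde G$ of $G$ by $\pi_1Z$. The contribution of $Z$ is the groupoid of homomorphic sections $G\to\tilde G$, modulo conjugation by $\pi_1Z$.

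Since $f$ is null-homotopic, the preimage of $X$ in $\tilde Z$ consists of copies of components of $X$. Call these copies $X$-vertices, and call the components of the preimage of $Y\times V$ the $Y$-vertices. With the lifted cylinders as edges they form a graph, which is a tree because $\tilde Z$ is simply connected. The group $\tilde G$ acts on this tree without inversions. The stabilizer of an $X$-vertex maps isomorphically onto $G$, so each $X$-vertex determines a section. Edges and $Y$-vertices carry labels in $V$, equivariantly with respect to $\tilde G\to G$.

Let $G$ act on the tree through an arbitrary section. If the abelian normal subgroup $V$ contained hyperbolic elements, they would share an axis, and $G$ would act nontrivially on this line. That is impossible, since $G$ is perfect. Hence every $v\neq0$ in $V$ fixes a vertex. As $v$ moves every label, it fixes no edge and no $Y$-vertex. So it fixes exactly one vertex, which is an $X$-vertex. This vertex is independent of $v$, since $V$ is abelian. It is fixed by $G$, since $V$ is normal.

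Sections therefore correspond bijectively to $X$-vertices. The group $\pi_1Z$ acts freely on the $X$-vertices, and its orbits are the components of $X$ lying in $Z$. This proves the claim.

\medskip

\noindent{\sl Second step: the universal cover.} Let $X_0$ be a component of $X$, and let $G$ act on $\tilde Z$ fixing a copy of $X_0$. By the first step it remains to show that $X_0^{hG}\to\tilde Z^{hG}$ is an equivalence. By (H1), applied twice, we may replace $G$ by a free abelian subgroup $A\subset V$ of countably infinite rank.

The group $V$ permutes simply transitively the branches of $\tilde Z$ at $X_0$. Let $Y'$ be the union of $X_0$ with one branch. Then $\tilde Z\simeq Y'_V$ as a $V$-space, for the inclusion $X_0\to Y'$. This inclusion is null-homotopic, and $Y'$ is simply connected because it is a retract of $\tilde Z$. The fibre $\Phi\simeq X_0\times\Omega Y'$ of the inclusion is therefore connected and complete. Consider the $A$-maps
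\[ X_0\longrightarrow\Tot Y'_{[\bullet]},\qquad Y'_V\longrightarrow\Tot Y'_{V\sqcup[\bullet]}. \]
The first lies over $Y'$ by means of the fold maps. On fibres it is $\Phi\to\Tot([\bullet]*\Phi)$, so it is an equivalence by Theorem \ref{thm:hopkins}. The second is an equivalence because $V\to V\sqcup[\bullet]$ has extra codegeneracies, the set $V$ being nonempty.

Now apply Lemma \ref{lem:retract} to the functor $D\mapsto Y'_{D\vee[n]}$ and to $D=V_+$. It shows that $Y'_{[n]}\to Y'_{V\sqcup[n]}$ induces an equivalence on the homotopy fixed points of $A$. Homotopy fixed points commute with $\Tot$, and the proof is complete.
\end{proof}

\subsection{Two-sided Bar Construction for diagrams}
Let $I$ be a partially ordered set. We denote by $\Ch(I)$ the set of its finite chains, including the empty one, ordered by inclusion. A presheaf $F:I^{\rm op}\to\Spc$ determines a presheaf $\hat F$ on $\Ch(I)$:
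\[ \hat F(\sigma)=F(\max\sigma)\quad\text{for }\sigma\neq\emptyset,\qquad \hat F(\emptyset)=*. \]

\begin{lem}\label{lem:chains}
The functor $F\mapsto\hat F$ is fully faithful.
\end{lem}
\begin{proof}
The value at $\emptyset$ is a right Kan extension, so we may discard the empty chain. The right Kan extension of $\hat F$ along $\max$ has at $i$ the limit of $\hat F$ over the nonempty chains in $I_{\leqslant i}$. The chains containing $i$ are cofinal among these, because their inclusion has the left adjoint $\sigma\mapsto\sigma\cup\{i\}$. They have a least element and $\hat F$ is constant on them. So the limit is $F(i)$.
\end{proof}

Let $D=(D_i)_{i\in I}$ be a family of pointed sets. For a chain $\sigma$, let $D^\sigma$ be the set of tuples $(d_i)_{i\notin\sigma}$ in which almost every entry is the base point. The projections make $\sigma\mapsto D^\sigma$ a covariant functor. We may therefore form the two-sided bar construction, or homotopy coend,
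\[ Z_F(D)=B(\hat F,\Ch(I),D^\bullet). \]
It preserves filtered colimits in $D$. Finitely many of the base points may be forgotten without affecting it.

\begin{defi}
Let $\Gamma$ be the group of pairs $((g_i)_{i\in I},h)\in G^I\times H$ such that $g_i=h$ for almost all $i$. We write $Z(F)$ for $Z_F(D)$ when every $D_i$ is $V$, pointed at $0$. It is a $\Gamma$-space, with $g_i$ acting on the $i$th coordinate.
\end{defi}

In this case $D^\sigma=\Gamma/\Gamma_\sigma$. The stabilizer of $0$ is $\Gamma_\sigma=G^\sigma\times H_\sigma$, where $H_\sigma$ consists of the pairs $((h_i)_{i\notin\sigma},h)$ of elements of $H$ with $h_i=h$ for almost all $i$. The group $H_\sigma$ is a directed union of finite powers of $H$. By Lemma \ref{lem:affine}, each $\Gamma_\sigma$ is acyclic and has no nontrivial homomorphism to a thin group.

The construction is modelled on that of Elmendorf \cite{Elm83}, which realizes a diagram by strict fixed points. We will show that it realizes $\hat F$ by homotopy fixed points.

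For a finite subset $I_0\subseteq I$, let $Z_{I_0}$ be $Z_F(D)$ with $D_i=V$ for $i\in I_0$ and $D_i=*$ otherwise. Then $D^\sigma$ depends only on $\sigma\cap I_0$, so $D^\bullet$ is a left Kan extension from $\Ch(I_0)$. Consequently:
\begin{equation}\label{eq:finite}
Z_{I_0}\simeq B\big(\hat F,\ \Ch(I_0),\ \tau\mapsto V^{I_0\setminus\tau}\big).
\end{equation}

\begin{thm}\label{thm:gamma}
The functor $F\mapsto Z(F)$, from presheaves on $I$ with complete values to $\Gamma$-spaces, is fully faithful.
\end{thm}
\begin{proof}
The functor $B(-,\Ch(I),\Gamma/\Gamma_\bullet)$ has a right adjoint, which sends $Z$ to the presheaf $\sigma\mapsto Z^{h\Gamma_\sigma}$. By Lemma \ref{lem:chains} it suffices to show that the unit $\hat F(\sigma)\to Z(F)^{h\Gamma_\sigma}$ is an equivalence. The unit is induced by the $\Gamma_\sigma$-maps
\[ \hat F(\sigma)\longrightarrow Z_\sigma\longrightarrow Z(F), \]
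the action on $\hat F(\sigma)$ being trivial. By (H2) we have $\hat F(\sigma)\simeq\hat F(\sigma)^{h\Gamma_\sigma}$. So it is enough that both maps induce equivalences on homotopy fixed points.

The positive rational scalars, embedded diagonally in $H_\sigma$, form a central subgroup of $\Gamma_\sigma$. This subgroup is free abelian of countably infinite rank, and it acts freely on $V\setminus\{0\}$. Lemma \ref{lem:retract}, applied to the variables $D_i$ with $i\notin\sigma$, and (H1) settle the second map.

If $\sigma$ is empty, the first map is an equivalence by \eqref{eq:finite}. Otherwise put $m=\max\sigma$ and $\sigma'=\sigma\setminus\{m\}$, so that $\Ch(\sigma)=\Ch(\sigma')\times\{0<1\}$. Then \eqref{eq:finite} exhibits $Z_\sigma$ as the pushout of $X\leftarrow X\times V\to Y\times V$, where
\[ X=B\big(F(m),\Ch(\sigma'),\tau\mapsto V^{\sigma'\setminus\tau}\big),\qquad Y=Z_{\sigma'}. \]
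In other words, $Z_\sigma\simeq Y_V$, equivariantly for the $m$th factor $G$ of $\Gamma_\sigma$. The colimit of $\tau\mapsto V^{\sigma'\setminus\tau}$ is a point, so $X\simeq F(m)$. This equivalence is given by the inclusion of $F(m)\times\{d\}$, for any $\tau$ and any $d\in V^{\sigma'\setminus\tau}$. Taking $\tau=\sigma'$ identifies our first map with $X\to Y_V$. Taking $\tau=\emptyset$ shows that $X\to Y$ factors through $\hat F(\emptyset)=*$. Proposition \ref{prop:fixed} and (H1) finish the proof.
\end{proof}

\begin{prop}\label{prop:properties}
Let $F$ be any presheaf on $I$.
\begin{enumerate}[i)]
\item The space $Z(F)\hq\Gamma$ is acyclic. If $Y$ is connected and $\pi_1Y$ is thin, then $Y\simeq\Map(Z(F)\hq\Gamma,Y)$.
\item The fundamental groups of $Z(F)$ are torsion-free.
\end{enumerate}
\end{prop}
\begin{proof}
We have $Z(F)\hq\Gamma\simeq B(\hat F,\Ch(I),B\Gamma_\bullet)$. The maps $B\Gamma_\sigma\to*$ are homology equivalences, and by (H2) they induce equivalences on $\Map(-,Y)$. The same is therefore true of the map from $Z(F)\hq\Gamma$ to $\colim\hat F\simeq\hat F(\emptyset)=*$. This proves {\it i)}.

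The space $Z(F)$ is the filtered colimit of the $Z_{I_0}$, so it suffices to prove {\it ii)} for these. In \eqref{eq:finite} every point $d\in V^{I_0\setminus\tau}$ lifts to $V^{I_0}$. Hence $\hat F(\tau)\times\{d\}\to Z_{I_0}$ factors up to homotopy through $\hat F(\emptyset)=*$. Maps from a space to a $1$-type which are trivial on fundamental groups are the same as maps from its set of components. It follows that replacing $F$ by $\pi_0F$ does not change the $1$-type of $Z_{I_0}$. We may thus assume that $F$ is a presheaf of sets.

Order the disjoint union of the sets $F(i)$ by declaring $x\leqslant y$ when $x$ is a restriction of $y$. The bar construction \eqref{eq:finite} is now the nerve of a partially ordered set. Its elements are the tuples in $\prod_{i\in I_0}(F(i)\sqcup V)$ whose $F$-entries form a chain, and a tuple increases when $V$-entries are replaced by $F$-entries. Geometrically, it is the cubical subcomplex spanned by these tuples in the product of the complete bipartite graphs $F(i)*V$.

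An edge at a given vertex changes one coordinate. A set of such edges spans a cube exactly when the coordinates are distinct and the old and new $F$-entries together form a chain. These are pairwise conditions, so all links are flag complexes. By Gromov's criterion the complex is nonpositively curved \cite[II.5.20]{BH99}. Its components are thus aspherical and finite dimensional, and their fundamental groups are torsion-free.
\end{proof}

\subsection{Rigid extensions}
We now construct the group $\Pi$. The idea of controlling endomorphisms by amalgamating rigid pieces according to a graph comes from \cite{Mat89,Prz10}. The pieces used in \cite{Prz10} are finite groups. We need acyclic ones, and we will use the following three.

\smallskip

The first is the group $\Sigma$ of all permutations of $\NN$. It is generated by involutions, and it is acyclic \cite{HM83}. It fixes a vertex whenever it acts on a tree without inversions \cite{Ber06}. Every subgroup of countable index lies between the pointwise and the setwise stabilizer of a finite set \cite{DNT86}.

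The second is Higman's group
\[ L=\langle\, a_i,\ i\in\ZZ/4\mid a_ia_{i+1}a_i^{-1}=a_{i+1}^2\,\rangle, \]
which is acyclic and has a finite $2$-dimensional classifying space \cite{DV73}. It acts on a CAT(0) square complex with one square as a strict fundamental domain. The vertices of this square have the stabilizers $\langle a_i,a_{i+1}\rangle=\ZZ[\frac12]\rtimes\langle a_i\rangle$, its edges have cyclic stabilizers, and its interior has trivial stabilizer. Martin \cite{Mar17} proved that every nontrivial endomorphism of $L$ is an automorphism, and that $\Aut(L)=L\rtimes\ZZ/4$, where $\ZZ/4$ rotates the generators.

The third is the colimit $\Lambda$ of the iterates of an embedding of the free group of rank two into its commutator subgroup. It is countable, locally free and acyclic.

\begin{lem}\label{lem:blocks}
The group $\Sigma$ contains transitive copies $L_1,L_3,\dots,L_{13}$ of $L$ and a copy of $\Lambda$, which generate free products
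\[ E_1=L_1*L_3*L_5,\qquad E_2=L_7*L_9*L_{11},\qquad E_3=L_{13}*\Lambda \]
and have the following properties:
\begin{enumerate}[i)]
\item if $u\in\Sigma$ and $uL_mu^{-1}=L_n$, then $m=n$ and $u\in L_n$;
\item a subgroup of $E_k$ isomorphic to $L$ is conjugate in $E_k$ to one of its factors $L_n$;
\item a nontrivial endomorphism $j$ of $\Sigma$ is injective, and it is inner if $j(L_n)$ is transitive for some $n$.
\end{enumerate}
\end{lem}
\begin{proof}
For odd $n$ let $U_n=n\ZZ[\frac12]\rtimes\langle a_0\rangle$. It has index $n$ in $U_1=\langle a_0,a_1\rangle$, and it is its own normalizer there. A subgroup of $L$ fixing two vertices fixes the geodesic between them, and is therefore cyclic. So $U_n$ fixes exactly one vertex. For the same reason, a normal subgroup of $L$ contained in $U_1$ is cyclic. It is central since $L$ is perfect, and trivial since $U_1$ has no centre. Hence $L$ acts faithfully on $L/U_n$. As $L$ is torsion-free, each nontrivial element moves infinitely many points. The same holds for the action of $\Lambda$ on itself.

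We transport these actions to $\NN$ along bijections, chosen by a back-and-forth argument as in \cite{Dix90}. Suppose that finite parts of the bijections are chosen, and let $g_r\cdots g_1$ be a reduced word in the free product of the eight groups. Pick distinct unused points $x_0,\dots,x_r\in\NN$. For each $s$ pick unused points $y\neq g_sy$ in the set on which $g_s$ acts, and send them to $x_{s-1}$ and $x_s$. No conflict arises, because consecutive letters belong to different groups. The word now takes $x_0$ to $x_r$. Treating the countably many words in turn, and enlarging domains and ranges in between, we obtain a faithful action of the free product. We let $L_n$ be the copy of $L$ which acts as on $L/U_n$.

To prove {\it i)}, regard $u$ as a bijection $L/U_m\to L/U_n$. After multiplying by an element of $L_n$, we may assume that it preserves the base cosets. Then $u(gU_m)=\alpha(g)U_n$ for an automorphism $\alpha$ with $\alpha(U_m)=U_n$. The group $L\rtimes\ZZ/4$ acts on the square complex, and $\alpha$ fixes the vertex stabilized by $U_1$. Nontrivial rotations move the orbit of that vertex, so $\alpha=c_w$ with $w\in U_1$. It follows that $m=n$, that $w\in U_n$, and that $u$ is the action of $w$.

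Martin's theorem shows that $L$ has no proper nontrivial retract, so $L$ is freely indecomposable. By the Kurosh theorem, a copy of $L$ in $E_k$ is conjugate into a factor. That factor is not the locally free group $\Lambda$, and the copy is all of it by Martin's theorem again. This proves {\it ii)}.

For {\it iii)}, let $\Sigma$ act on $\NN$ through $j$. By \cite{DNT86}, a nontrivial orbit has a stabilizer lying between the two stabilizers of an $r$-element set, with $r\geqslant1$. This orbit maps onto the set of $r$-element subsets of $\NN$, on which $\Sigma$ acts faithfully. So $j$ is injective. If $j(L_n)$ is transitive, there is only one orbit, and $L_n$ is transitive on $r$-element subsets. But $U_n$ has infinite index in the proper subgroup $\langle a_0,a_1,a_2\rangle$ of $L$, as the decomposition into amalgams shows \cite[I.1.4]{Ser80}. Hence $L_n$ preserves a partition of $\NN$ into more than one infinite block. This forces $r=1$, and $j$ is inner.
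\end{proof}

The next lemma uses the technique of Kan and Thurston \cite{KT76}, in the form given in \cite{BDH80}.

\begin{lem}\label{lem:cover}
Every group $\Gamma$ is a quotient of a torsion-free group $\Gamma'$ of cardinality greater than $2^{\aleph_0}$, by a simple acyclic subgroup $N$ which contains $\Lambda$.
\end{lem}
\begin{proof}
Start with the free product of $\Lambda$ and a sufficiently large free group, mapped onto $\Gamma$ so as to kill $\Lambda$. Given a torsion-free $\Gamma'_n\to\Gamma$ with kernel $N_n$, embed $N_n$ in a torsion-free group $C_n$. Put $\Gamma'_{n+1}=\Gamma'_n*_{N_n}C_n$, and let $C_n$ map trivially to $\Gamma$. For even $n$ let $C_n$ be an HNN extension in which all nontrivial elements of $N_n$ are conjugate. For odd $n$ let it be the HNN extension of $N_n\times N_n$ whose two stable letters conjugate $(g,1)$ to $(1,g)$ and to $(g,g)$. The union $\Gamma'$ is torsion-free, and its kernel is $N=\bigcup C_n$. The even steps make $N$ simple. The odd steps make it mitotic, hence acyclic \cite{BDH80}.
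\end{proof}

\begin{thm}\label{thm:rigid}
For every group $\Gamma$ there is a thin group $\Pi$ and a surjection $\Pi\to\Gamma$ whose kernel $K$ has the following properties:
\begin{enumerate}[i)]
\item $K$ is acyclic and is generated by elements of finite order;
\item the centralizer of $K$ in $\Pi$ is trivial;
\item every nontrivial homomorphism $K\to\Pi$ is the restriction of some $c_\pi$ with $\pi\in\Pi$.
\end{enumerate}
\end{thm}
\begin{proof}
{\sl First step: the construction of $\Pi$.} Take $\Gamma'$ as in Lemma \ref{lem:cover}. By \cite{VPH65}, the set $\Gamma'\setminus\{1\}$ carries a binary relation $\mathcal R$ which is preserved by no self-map other than the identity. In particular, $\mathcal R$ contains no pair $(x,x)$. For $g\in\Gamma'$ let $\ell_g:L\to\Gamma'*L$ be the restriction of $c_g$.

We obtain $\Pi$ from $\Gamma'*L$ by amalgamating copies of $\Sigma$. For each ordered pair of distinct elements $x,y\in\Gamma'\setminus\{1\}$ we attach a copy $\Sigma_{x,y}$. It is attached by identifying $\ell_1(L)*\ell_x(L)*\ell_y(L)$, factor by factor, with $E_1$ if $(x,y)\in\mathcal R$ and with $E_2$ otherwise. One more copy $\Sigma_0$ is attached by identifying $L*\Lambda$ with $E_3$. The map $\Pi\to\Gamma$ kills $L$ and all the copies of $\Sigma$.

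The Bass--Serre tree of $\Pi$ is bipartite. Its \emph{central} vertices have stabilizers conjugate to $\Gamma'*L$, which is torsion-free. Its \emph{peripheral} vertices have stabilizers isomorphic to $\Sigma$. Edge stabilizers are countable and torsion-free. An involution therefore fixes exactly one vertex, which is peripheral, and its centralizer has cardinality at most $2^{\aleph_0}$. So $\Pi$ is thin.

The quotient of the tree by $K$ is a star. The group at its centre is the free product of $N$ with copies of $L$, the groups at its ends are copies of $\Sigma$, and its edge groups are copies of the $E_k$. All of these are acyclic, hence so is $K$.

By a \emph{tuple} we mean a triple of distinct elements of $\Gamma'$, or a single element. A tuple $t=(g,gx,gy)$ determines an embedding $\iota_t:\Sigma\to K$, namely the inclusion of $\Sigma_{x,y}$ followed by $c_g$. For $t=(g)$ we use $\Sigma_0$ in the same way. The \emph{kind} of $t$ is the index $k$ of the group $E_k$ along which this copy was attached. On the successive factors $L_n$ of $E_k$, the embedding $\iota_t$ restricts to the maps $\ell_h$, where $h$ runs through the entries of $t$. Moreover $c_g\iota_t=\iota_{gt}$. The simple group $N$ is generated by the conjugates of $\Lambda$, so the images of the $\iota_t$ generate $K$. This proves {\it i)}.

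\medskip

\noindent{\sl Second step: the centralizer of $L$ is trivial.} Suppose that $L$ fixes two central vertices. Then it fixes two edges at some peripheral vertex. So $E_k\cap uE_ku^{-1}$ contains a copy of $L$, for some $k$ and some $u\in\Sigma\setminus E_k$. Parts {\it ii)} and {\it i)} of Lemma \ref{lem:blocks} give $u\in E_k$, a contradiction. The centralizer of $L$ therefore fixes the base vertex. It lies in $\Gamma'*L$, hence in the centre of $L$, which is trivial. In particular {\it ii)} holds.

\medskip

\noindent{\sl Third step: the copies of $\Sigma$.} A homomorphism $\Sigma\to\Pi$ fixes a vertex, and it is trivial if that vertex is central. A nontrivial one is thus injective, by Lemma \ref{lem:blocks}, and it fixes exactly one vertex, since edge stabilizers are countable.

Let $\varphi:K\to\Pi$ be nontrivial. If one $\varphi\iota_t$ were trivial, so would be $\varphi\iota_s$ for every tuple $s$ sharing an entry with $t$. Repeating this, all of them would be trivial. Hence each $\varphi\iota_t$ is injective and fixes a single vertex $v_t$, which is peripheral. We claim:
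\begin{itemize}
\item[$(\ast)$] If $g$ is an entry of $t$ and $\varphi\ell_g(L)$ fixes a vertex other than $v_t$, then $\varphi\iota_t=c_\pi\iota_s$ for some $\pi\in\Pi$ and some tuple $s$ of the same kind as $t$.
\end{itemize}
Indeed, $\varphi\ell_g(L)$ then fixes an edge at $v_t$. So we can write $\varphi\iota_t=c_\pi\iota_sj$, where $s$ has some kind $k$, and the endomorphism $j$ of $\Sigma$ takes the factor $L_n$ corresponding to $g$ into $E_k$. By Lemma \ref{lem:blocks}, the group $j(L_n)$ is conjugate to a factor $L_m$ of $E_k$. It is therefore transitive, so $j$ is inner and $m=n$. The kinds agree, and $j$ can be absorbed into $\pi$.

\medskip

\noindent{\sl Last step: rigidity.} The vertices $v_t$ are not all equal. If they were, $\varphi$ would take values in one copy of $\Sigma$. There are only $2^{\aleph_0}$ homomorphisms $L\to\Sigma$, so $\varphi\ell_g=\varphi\ell_h$ for some $g\neq h$. This contradicts the injectivity of $\varphi\iota_t$ for a triple containing $g$ and $h$.

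Hence $v_t\neq v_{t'}$ for two tuples with a common entry $g$, and $(\ast)$ applies. After composing $\varphi$ with an inner automorphism, we have
\begin{equation}\label{eq:standard}
\varphi\ell_g=\ell_{g'}\quad\text{for some } g'\in\Gamma'.
\end{equation}
Let $g$ be any element satisfying \eqref{eq:standard}, and let $t$ be any tuple containing it. Since $\ell_{g'}(L)$ fixes the base vertex, $(\ast)$ gives $\varphi\iota_t=c_\pi\iota_s$. Translating $s$ and adjusting $\pi$, we may assume that $g'$ occupies in $s$ the place which $g$ occupies in $t$. Then $\pi$ centralizes $\ell_{g'}(L)$, so $\pi=1$ by the second step. Thus $\varphi\iota_t=\iota_s$, and every entry of $t$ satisfies \eqref{eq:standard}.

It follows that \eqref{eq:standard} defines an injective self-map $g\mapsto g'$ of $\Gamma'$, which preserves the kinds of triples, and that $\varphi\iota_t=\iota_{t'}$, where $t'$ is the image of $t$. Composing $\varphi$ with a conjugation by an element of $\Gamma'$, we may assume that $1'=1$. Then $g\mapsto g'$ preserves $\mathcal R$, so it is the identity. Hence $\varphi$ is the inclusion, and {\it iii)} is proved.
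\end{proof}

\subsection{The recognition theorem}

\begin{defi}
An $\infty$-category $\C$ is \emph{admissible} if, for some small $\infty$-category $\J$, it has a fully faithful functor to the presheaves on $\J$ with complete values.
\end{defi}

By the Yoneda lemma, a small $\infty$-category with complete mapping spaces is admissible. So is an accessible one, since it has a small dense subcategory \cite[\S5.4]{Lur09}.

\begin{thm}[Recognition Theorem for Mapping Spaces]\label{thm:main}
For every admissible $\infty$-category $\C$ there is a functor $P:\C\to\Spc$ with acyclic values such that, for all objects $c$ and $d$, the functor and the constant maps induce an equivalence
\[ \Map_\C(c,d)\sqcup P(d)\xrightarrow{\ \simeq\ }\Map(P(c),P(d)). \]
\end{thm}
\begin{proof}
Every small $\infty$-category $\J$ is a localization of a partially ordered set $I$ (see \cite{BK12} or \cite[\S6.3.7]{Ker}). Restriction of presheaves from $\J$ to $I$ is then fully faithful. So we may assume that $\C$ consists of presheaves on $I$ with complete values. Let $\Gamma$ be the group of Theorem \ref{thm:gamma}, and let $\Pi$ and $K$ be given by Theorem \ref{thm:rigid}. Let $\Pi$ act through $\Gamma$, and define
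\[ P(F)=Z(F)\hq\Pi. \]
There are two fibre sequences:
\[ BK\to P(F)\to Z(F)\hq\Gamma,\qquad Z(F)\to P(F)\xrightarrow{\ p\ }B\Pi. \]
By the first and Proposition \ref{prop:properties}, the space $P(F)$ is acyclic. It also shows that $K$ is a normal subgroup of $\pi_1P(F)$, on which $p_*$ is the inclusion into $\Pi$. By the second, the kernel of $p_*$ is torsion-free. In particular $\pi_1P(F)$ is thin.

Let $F'$ be another object, with projection $p'$. We divide the maps $e:P(F)\to P(F')$ into two unions of components.

\medskip

\noindent{\sl First case: $p'_*e_*$ is trivial on $K$.} Then $e_*(K)$ is torsion-free and generated by elements of finite order, so it is trivial. Apply (H2) to the fibres $BK$ of the first sequence. It shows that these maps form the space $\Map(Z(F)\hq\Gamma,P(F'))$. By Proposition \ref{prop:properties}, this is the space $P(F')$ of constant maps.

\medskip

\noindent{\sl Second case: $p'_*e_*$ is nontrivial on $K$.} By Theorem \ref{thm:rigid} it agrees on $K$ with some $c_\pi$. Let $\gamma\in\pi_1P(F)$. Since $K$ is normal, the elements $p'_*e_*(\gamma)$ and $c_\pi p_*(\gamma)$ induce the same conjugation on $K$. They are equal, because the centralizer of $K$ is trivial. As $B\Pi$ is aspherical, $p'e$ is homotopic to $p$. Conversely, every $e$ with $p'e\simeq p$ belongs to this case.

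The component of $p$ in $\Map(P(F),B\Pi)$ is the classifying space of the centralizer of the image of $p_*$. It is contractible, since that image contains $K$. The maps of the second case therefore form the space of maps over $B\Pi$, which is
\[ \Map_\Pi(Z(F),Z(F'))\simeq\Map_\Gamma(Z(F),Z(F')^{hK}). \]
The group $K$ acts trivially on $Z(F')$ and has no nontrivial homomorphism to its fundamental groups. So $Z(F')^{hK}\simeq Z(F')$ by (H2). Theorem \ref{thm:gamma} now identifies this space with $\Map(F,F')$.
\end{proof}

\section{$A_\infty$-actions as composition of maps}\label{sec:actions}

In this section we apply Theorem \ref{thm:main} to $A_\infty$-spaces, to their actions, and to some large categories. We denote by $\Map^{\rm ess}(R,P)$ the union of the components of $\Map(R,P)$ which contain no constant map.

\subsection{$A_\infty$-spaces and their actions}

\begin{coro}\label{cor:monoid}
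Let $X$ be an $A_\infty$-space whose underlying space is complete, for instance one with nilpotent components. There is an acyclic space $P$ and an $A_\infty$-action $X\to\End(P)$ which is an equivalence onto $\Map^{\rm ess}(P,P)$. The one remaining component of $\End(P)$ is equivalent to $P$.
\end{coro}
\begin{proof}
Apply Theorem \ref{thm:main} to the $\infty$-category with one object defined by $X$.
\end{proof}

\begin{coro}
Let $X$ act on a space $M$, and suppose that $X$ and $M$ are complete. There are acyclic spaces $P$ and $R$ such that this $A_\infty$-action is equivalent to the action of $\Map^{\rm ess}(P,P)$ on $\Map^{\rm ess}(R,P)$ by composition.
\end{coro}
\begin{proof}
We may assume that $X$ is a monoid acting strictly. Form the topological category with objects $r$ and $p$ in which
\[ \Map(r,r)=*,\quad \Map(r,p)=M,\quad \Map(p,p)=X,\quad \Map(p,r)=\emptyset. \]
Let $R$ and $P$ be the images of $r$ and $p$ under the functor of Theorem \ref{thm:main}.
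\end{proof}

\begin{obs}
The components of a grouplike $A_\infty$-space are simple, so Corollary \ref{cor:monoid} always applies to it. In that case every essential self-map of $P$ is an equivalence, and $BX$ classifies the fibrations with fibre $P$ in the sense of \cite{Sta63}.
\end{obs}

\subsection{Examples}
The mapping spaces of a stable $\infty$-category are loop spaces. Every presentable stable $\infty$-category is therefore admissible. For spectra $E$ and $E'$, for instance, we obtain acyclic spaces and a natural equivalence
\[ \Map(P(E),P(E'))\simeq\Map(E,E')\sqcup P(E'). \]
Passing to components, the stable homotopy category embeds into the unbased homotopy category of spaces, fully up to null-homotopic maps. So does the derived category of any ring. For spectra this cannot be obtained by way of graphs: by Freyd's argument \cite{Fre70}, the stable homotopy category has no faithful functor to sets.

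The $\infty$-category of nilpotent spaces is admissible, with $\J$ a point. Ordinary accessible categories are admissible as well, since their mapping spaces are discrete. For them, passing to components recovers the existence of the embedding into the homotopy category found in \cite{Prz10}.

\section{The obstruction to faithful actions}\label{sec:obstruction}

In this section we show that the hypothesis of Theorem \ref{thm:main} cannot be omitted, even if fullness is given up. A functor is \emph{faithful} if it takes each mapping space by an equivalence onto a union of components. The same word will be used for $A_\infty$-actions.

\subsection{Locality}

\begin{lem}\label{lem:local}
Let $u:U\to U'$ be surjective on components. For every space $Y$, each fibre $\Phi$ of $u^*:\Map(U',Y)\to\Map(U,Y)$ is local.
\end{lem}
\begin{proof}
A map $E\to\Phi$ is a map to $Y$, prescribed on $U$, from the pushout of
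\[ U\longleftarrow E\times U\longrightarrow E\times U'. \]
This pushout lies over $U'$. Its fibre over $x$ is the join $U_x*E$, where $U_x$ is the fibre of $u$, which is nonempty. For nonempty $E$, a choice of base points identifies this join with the smash product of $U_x$ and the suspension of $E$. Suspension takes homology equivalences to equivalences. Hence so does the formation of the pushout, and so does $\Map(-,\Phi)$.
\end{proof}

\begin{thm}\label{thm:necessary}
Suppose that $\C$ has a faithful functor to connected spaces. Let $Y$ be a component of $\Map_\C(b,d)$ on which composition with some morphism $a\to b$ is null-homotopic. Then $Y$ is local. In particular, if $\C$ has an initial object, then every component of every mapping space of $\C$ is local.
\end{thm}
\begin{proof}
By Lemma \ref{lem:local} and faithfulness, the fibres of $Y\to\Map_\C(a,d)$ are unions of components of local spaces. Since this map is null-homotopic, $Y$ is a retract of one of them. Retracts of local spaces are local.
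\end{proof}

Thus the conclusion of Theorem \ref{thm:main} fails for $\Spc$ itself. For categories with an initial object, what remains undecided here is the case of mapping spaces which are local but not complete. This gap closes under a finiteness assumption. Let us say that an $A_\infty$-space \emph{has a zero} if right multiplication by some element is null-homotopic.

\begin{coro}
Let $X$ be an $A_\infty$-space with a zero, whose components have finite homotopy groups. The following are equivalent:
\begin{enumerate}[i)]
\item $X$ is equivalent, as an $A_\infty$-space, to the space of essential self-maps of a connected space;
\item $X$ acts faithfully on a connected space;
\item the components of $X$ are nilpotent.
\end{enumerate}
\end{coro}
\begin{proof}
Corollary \ref{cor:monoid} shows that {\it iii)} implies {\it i)}, which clearly implies {\it ii)}. If {\it ii)} holds, the components of $X$ are local by Theorem \ref{thm:necessary}. For a connected local space, the transfinite lower central series of $\pi_1$ and of the $\pi_1$-modules $\pi_n$ reach the trivial subgroup \cite{Bou75,Bou77}. For finite groups this is nilpotence.
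\end{proof}

\subsection{A monoid without faithful actions}
Allowing disconnected spaces does not remove the obstruction.

\begin{prop}
There is a topological monoid, whose underlying space is a finite $2$-dimensional complex, which acts faithfully on no space.
\end{prop}
\begin{proof}
Let $Y=BL\vee S^1$, where $L$ is Higman's group, and let $q:Y\to S^1$ collapse $BL$. Put
\[ X=\{1,u,0\}\sqcup Y\sqcup S^1. \]
Let $1$ be the unit, let $yu=q(y)$ for $y\in Y$, and let every other product of two elements different from $1$ be $0$. Any product of three such elements is $0$, so the multiplication is associative.

Suppose that $X$ acts faithfully on $P$. Write $P=P_1\sqcup P_2$, where $P_1$ is the union of the components which meet the image of $u$. Then $Y\simeq Y_1\times Y_2$, where $Y_i$ is a component of $\Map(P_i,P)$, and $q$ factors through $Y_1$. The space $Y$ is aspherical and its fundamental group is a nontrivial free product, so one of the two factors is contractible. Since $q$ is essential, that factor is $Y_2$. Lemma \ref{lem:local}, applied to $u:P\to P_1$, shows that the fibre of $q$ is local. But this fibre is a wedge of copies of $BL$. It is acyclic and not contractible, so it is not local.
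\end{proof}

\end{document}
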